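\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The cyclic-sum conjecture and its converse]{The cyclic-sum conjecture for multiple $q$-harmonic sums and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in full the cyclic-sum conjecture of Hessami Pilehrood, Hessami Pilehrood and Tauraso. Its first part, on strings of ones and twos, was recently established by Maesaka. We settle the second part, on strings of twos and threes, with an explicit constant and modulo an arbitrary cyclotomic polynomial. Conversely, we show that the analogous statement is false for every other pair of indices. We also evaluate individually the quasi-homogeneous sums whose symmetrizations led to the conjecture.
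\end{abstract}

\maketitle

\section{Introduction}

Let $[k]_q=(1-q^k)/(1-q)$. To a string ${\bf s}=(s_1,\dots,s_l)$ of positive integers and a string ${\bf e}=(e_1,\dots,e_l)$ of non-negative integers one attaches the multiple $q$-harmonic sum
$$
H_n^q({\bf s};{\bf e})=\sum_{1\le k_1<\cdots<k_l\le n}\frac{q^{e_1k_1+\cdots+e_lk_l}}{[k_1]_q^{s_1}\cdots[k_l]_q^{s_l}}
$$
of depth $l$ and weight $w({\bf s})=s_1+\dots+s_l$. It is written $H_n^q({\bf s})$ when $e_i=s_i-1$ for all $i$, and it equals $1$ for the empty string. The symbol $\{s\}^a$ stands for $s$ repeated $a$ times, and $\binom{x}{k}=x(x-1)\cdots(x-k+1)/k!$ for every $x$. We consider congruences modulo the cyclotomic polynomial $\Phi_n(q)$, $n\ge2$, between rational functions over $\mathbb Q$ whose denominators are prime to it. For a prime $p$ the modulus is $\Phi_p(q)=[p]_q$.

Sums of depth one were determined modulo $[p]_q$ by Andrews \cite{An}, Shi and Pan \cite{SP} and Dilcher \cite{Di}, and Zhao \cite{Zh} treated strings with one repeated entry. Hessami Pilehrood, Hessami Pilehrood and Tauraso \cite{HPT17} evaluated $H_{p-1}^q(\{2\}^a)$, $H_{p-1}^q(\{3\}^a)$ and the symmetrized quasi-homogeneous sums
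$$
H_{p-1}^q(\{u\}^a,v,\{u\}^b)+H_{p-1}^q(\{u\}^b,v,\{u\}^a),\qquad (u,v)=(1,2),\ (2,3).
$$
They also proposed a common generalization. For distinct positive integers $u,v$ and non-negative integers ${\bf d}=(d_0,\dots,d_t)$, with subscripts read modulo $t+1$, put
$$
C_n^q(u,v;{\bf d})=\sum_{i=0}^tH_{n-1}^q\bigl(\{u\}^{d_i},v,\{u\}^{d_{i+1}},v,\dots,v,\{u\}^{d_{i+t}}\bigr).
$$
All its terms have depth $l=t+\sum d_i$ and weight $r=vt+u\sum d_i$.

\begin{conjecture}[\cite{HPT17}]\label{conj}
If $p>r+1$ is a prime, then modulo $[p]_q$,
\begin{itemize}
\item[i)] $C_p^q(1,2;{\bf d})\equiv(-1)^t\binom{p+t}{r+1}(1-q)^r/p$;
\item[ii)] $C_p^q(2,3;{\bf d})\equiv N(p,r,t)(1-q)^r/p$ for some $N(p,r,t)$ independent of $q$.
\end{itemize}
\end{conjecture}

The cases $t\le1$ and ${\bf d}=(0,\dots,0)$ are contained in \cite{HPT17,Zh}. They were extended to composite orders in \cite{BTT20,HPT22}, and the conjecture was restated in \cite{HPT22} for all integers $n>r$. Li and Wang \cite{LW} gave equivalent forms of both parts. In August 2026, Maesaka \cite{Ma} proved part i) by means of connected sums and an analogue of a relation of Hirose. To our knowledge, part ii) has remained open, and no value had been proposed for $N(p,r,t)$. Our results are the following.

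\smallskip
\noindent Cyclic sums on twos and threes (Theorem \ref{main}): for every $n\ge2$ and every ${\bf d}$,
$$
C_n^q(2,3;{\bf d})\equiv(-1)^l\left(\binom{l+n}{r+2}+\binom{l-n}{r+2}\right)\frac{(1-q)^r}{n^2}\pmod{\Phi_n(q)},
$$
where $l=(r-t)/2$. The same argument gives a second proof of Maesaka's theorem and allows other exponents ${\bf e}$.

\smallskip
\noindent Quasi-homogeneous sums (Theorem \ref{quasi}): each of $H_{n-1}^q(\{1\}^a,2,\{1\}^b)$ and $H_{n-1}^q(\{2\}^a,3,\{2\}^b)$ is given modulo $\Phi_n(q)$ by an explicit single sum.

\smallskip
\noindent Other cyclic sums (Theorem \ref{converse}): if $(u,v)\ne(1,2),(2,3)$, then for each $t\ge1$ the analogue of Conjecture \ref{conj} fails at every sufficiently large prime.

\smallskip
The proof of the conjecture realizes a cyclic sum as a coefficient in the trace of a matrix product $M(y)M(\zeta y)\cdots M(\zeta^{n-1}y)$, where $\zeta$ is a root of unity. Such products are the curvatures of the arithmetic theory of $q$-difference equations \cite{DV}. The way we pass from the trace to its poles is a finite analogue of Bouillot's reduction of multitangent functions \cite{Bo}. Lemma \ref{key} is close in spirit to an identity of Tanaka and Wakabayashi \cite{TW} for cyclic sums modulo products, which Maesaka also uses. The quasi-homogeneous sums are handled by telescoping in the style of Wilf and Zeilberger \cite{WZ}.

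\section{Preliminary results about cyclic sums}

Throughout, $\zeta$ is a primitive $n$th root of unity, $\ii=\sqrt{-1}$, and
$$
h_\zeta({\bf s};{\bf e})=\frac{H_{n-1}^\zeta({\bf s};{\bf e})}{(1-\zeta)^{w({\bf s})}}
=\sum_{0<k_1<\cdots<k_l<n}\ \prod_{i=1}^l\frac{\zeta^{e_ik_i}}{(1-\zeta^{k_i})^{s_i}}.
$$
Similarly, $h_\zeta({\bf s})$ corresponds to $H_{n-1}^\zeta({\bf s})$; it is built from the functions
$$
f_s(y)=\frac{y^{s-1}}{(1-y)^s}.
$$
Since $\Phi_n$ is irreducible, a congruence modulo $\Phi_n(q)$ is equivalent to an equality at $q=\zeta$.

For rational functions $F_1,\dots,F_m$, with subscripts read modulo $m$, let
\begin{equation}\label{Z}
Z(y)=\sum_{i=1}^m\ \sum_{0\le k_1<\cdots<k_m<n}F_i(\zeta^{k_1}y)F_{i+1}(\zeta^{k_2}y)\cdots F_{i+m-1}(\zeta^{k_m}y).
\end{equation}
Note that $k_1=0$ is allowed. We write $[y^n]F$ for the coefficient of $y^n$ in $F$.

\begin{lemma}\label{key}
We have $Z(\zeta y)=Z(y)$. If all the $F_i$ vanish at $y=0$, then
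$$
Z(y)=(-1)^{m-1}n\,\bigl([y^n]F_1\cdots F_m\bigr)\,y^n+O(y^{2n}).
$$
\end{lemma}

\begin{proof}
Let $x$ be an indeterminate and let $E_{i,j}$ be the $m\times m$ matrix units. Put
$$
M(y)=I+x\sum_{i=1}^mF_i(y)E_{i,i+1},\qquad \Pi(y)=M(y)M(\zeta y)\cdots M(\zeta^{n-1}y).
$$
Then $Z(y)=[x^m]\tr\Pi(y)$. Because $\zeta^n=1$,
\begin{equation}\label{conjug}
M(y)\Pi(\zeta y)=\Pi(y)M(y).
\end{equation}
Thus $\Pi(\zeta y)$ and $\Pi(y)$ are conjugate, and the first claim follows.

Now assume that $M(0)=I$. If $\Pi(y)=I+Py^j+O(y^{j+1})$ with $j\ge1$ and $P\ne0$, then the coefficients of $y^j$ in \eqref{conjug} give $\zeta^jP=P$, so $n$ divides $j$. Hence $\Pi(y)=I+O(y^n)$, and consequently
$$
\det\Pi(y)=1+\tr(\Pi(y)-I)+O(y^{2n}).
$$
On the other hand, $\det M(y)=1+(-1)^{m-1}x^mF(y)$ with $F=F_1\cdots F_m$. Taking the coefficient of $x^m$ in $\det\Pi(y)=\prod_k\det M(\zeta^ky)$, we obtain
$$
Z(y)=(-1)^{m-1}\sum_{k=0}^{n-1}F(\zeta^ky)+O(y^{2n}).
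$$
As $F(0)=0$, this is the second claim.
\end{proof}

\section{Cyclic sums $C_n^q(1,2;{\bf d})$ and $C_n^q(2,3;{\bf d})$}

We first treat general exponents.

\begin{theorem}\label{general}
Let $n\ge2$ and $\sigma\in\{2,3\}$. Let $s_i,e_i$, indexed by $i$ modulo $m$, be integers with $\sigma-2\le e_i<s_i\le\sigma$. Put $w=\sum s_i$, $e=\sum e_i$ and
$$
\Sigma=\sum_{i:\ s_i=\sigma}h_\zeta(s_{i+1},\dots,s_{i+m-1};\,e_{i+1},\dots,e_{i+m-1}).
$$
Then, with the Kronecker symbol $\delta_{e,0}$,
\begin{align*}
\Sigma&=\frac1n\left((-1)^{w+m-1}\binom{n+e-1}{w-1}+\delta_{e,0}\binom{n-1}{m-1}\right)&&\text{if }\sigma=2,\\
\Sigma&=\frac{(-1)^{m-1}}{n^2}\left(\binom{n+w-e-1}{w-1}-(-1)^w\binom{n+e-1}{w-1}\right)&&\text{if }\sigma=3.
\end{align*}
\end{theorem}

\begin{proof}
Take $F_i(y)=y^{e_i}/(1-y)^{s_i}$ in \eqref{Z}. In each term, the $m$ factors have their poles at distinct $n$th roots of unity, and these poles have order at most $\sigma$. Every factor vanishes at infinity, and $Z(\zeta y)=Z(y)$. Therefore
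$$
Z(y)=\frac{c_0+c_1y^n+\dots+c_{\sigma-1}y^{(\sigma-1)n}}{(1-y^n)^\sigma}
$$
for some constants $c_j$. Multiply by $(1-y)^\sigma$ and let $y\to1$. Only the terms of \eqref{Z} with $k_1=0$ and $s_i=\sigma$ survive, so
\begin{equation}\label{top}
\Sigma=n^{-\sigma}(c_0+\dots+c_{\sigma-1}).
\end{equation}

It remains to find the constants. First,
$$
c_0=Z(0)=\delta_{e,0}\,m\binom nm=\delta_{e,0}\,n\binom{n-1}{m-1}.
$$
Next, $Z(1/y)=(-1)^\sigma c_{\sigma-1}y^n+O(y^{2n})$ is the sum \eqref{Z} formed with the root $\zeta^{-1}$ and the functions $F_i(1/y)$, which vanish at $0$. Lemma \ref{key} gives
$$
(-1)^\sigma c_{\sigma-1}=(-1)^{m-1}n\,[y^n]\frac{y^{w-e}}{(y-1)^w}=(-1)^{w+m-1}n\binom{n+e-1}{w-1}.
$$
This settles the case $\sigma=2$. If $\sigma=3$, then all $e_i\ge1$, so $c_0=0$ and the lemma also applies to $Z(y)$ itself:
$$
c_1=(-1)^{m-1}n\,[y^n]\frac{y^e}{(1-y)^w}=(-1)^{m-1}n\binom{n+w-e-1}{w-1}.
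$$
Substitution into \eqref{top} completes the proof.
\end{proof}

For $\sigma=2$ and $e=0$ the theorem evaluates cyclic sums in the model where Dong and Komatsu \cite{DK} sum over all permutations of the string. The choice $e_i=s_i-1$ gives the conjecture.

\begin{theorem}\label{main}
For every integer $n\ge2$ and all non-negative integers $d_0,\dots,d_t$, we have modulo $\Phi_n(q)$,
\begin{align}
C_n^q(1,2;{\bf d})&\equiv(-1)^t\binom{n+t}{r+1}\frac{(1-q)^r}{n},\label{C12}\\
C_n^q(2,3;{\bf d})&\equiv(-1)^l\left(\binom{l+n}{r+2}+\binom{l-n}{r+2}\right)\frac{(1-q)^r}{n^2},\label{C23}
\end{align}
where $r$ and $l$ are the weight and depth of the sum on the left. In \eqref{C23} we have $l=(r-t)/2$, so Conjecture \ref{conj} is true.
\end{theorem}

\begin{proof}
Apply Theorem \ref{general} with $\sigma=v$ and $e_i=s_i-1$ to the string
$$
(s_1,\dots,s_m)=(v,\{u\}^{d_0},v,\{u\}^{d_1},\dots,v,\{u\}^{d_t}).
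$$
Then $\Sigma=C_n^\zeta(u,v;{\bf d})/(1-\zeta)^r$, $m=l+1$, $w=r+v$ and $e=w-m$. For $(u,v)=(1,2)$ we have $e=t+1$, which gives \eqref{C12}. For $(u,v)=(2,3)$ we get
$$
\Sigma=\frac{(-1)^l}{n^2}\left(\binom{n+l}{r+2}+(-1)^r\binom{n+r-l+1}{r+2}\right),
$$
and $(-1)^r\binom{n+r-l+1}{r+2}=\binom{l-n}{r+2}$.
\end{proof}

The two limit processes of Bachmann, Takeyama and Tasaka \cite{BTT18} now give relations for finite and for refined symmetric multiple zeta values.

\begin{corollary}
Let $r=3t+2\sum d_i$. If $p$ is a prime and $p-1$ does not divide $r$, then the cyclic sum $C_p^1(2,3;{\bf d})$ of ordinary multiple harmonic sums is divisible by $p$. Moreover,
$$
\lim_{n\to\infty}C_n^{\exp(2\pi\ii/n)}(2,3;{\bf d})=
\begin{cases}2(-1)^{t/2}(2\pi)^r/(r+2)!&\text{if $t$ is even},\\ 0&\text{if $t$ is odd}.\end{cases}
$$
\end{corollary}

\begin{proof}
For $n=p$ and $0<k<p$, the number $[k]_\zeta$ is a unit of $\mathbb Z[\zeta]$ congruent to $k$ modulo $1-\zeta$. So $C_p^\zeta(2,3;{\bf d})$ lies in $\mathbb Z[\zeta]$ and reduces to the ordinary sum. By \eqref{C23}, either it is zero or its $(1-\zeta)$-adic valuation is congruent to $r$ modulo $p-1$, and hence positive. The limit follows from \eqref{C23}, since $n(1-\exp(2\pi\ii/n))\to-2\pi\ii$ and $r=2l+t$.
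\end{proof}

\section{Quasi-homogeneous sums $H_{n-1}^q(\{1\}^a,2,\{1\}^b)$ and $H_{n-1}^q(\{2\}^a,3,\{2\}^b)$}

For $t=1$ we can evaluate the two terms of the cyclic sum separately. The ordinary sums on these strings were expressed modulo $p$ through Bernoulli numbers in \cite{HPT14}. Put
$$
c_a(k)=\frac{k}{a+1}\binom{k+a}{2a+1}.
$$

\begin{theorem}\label{quasi}
Let $n\ge2$, $a,b\ge0$ and $l=a+b+1$. Then modulo $\Phi_n(q)$,
\begin{align}
H_{n-1}^q(\{1\}^a,2,\{1\}^b)&\equiv\frac{(1-q)^{l+1}}{n}\sum_{k=1}^{n-1}\binom{k}{a+1}\binom{n-k}{b+1}\frac{q^k}{1-q^k},\label{Q12}\\
H_{n-1}^q(\{2\}^a,3,\{2\}^b)&\equiv\frac{(-1)^l(1-q)^{2l+1}}{2n^2}\left(\sum_{k=1}^{n-1}c_a(k)c_b(n-k)\frac{1+q^k}{1-q^k}-c_l(n)\right).\label{Q23}
\end{align}
\end{theorem}

\begin{proof}
For \eqref{Q12}, put $\lambda=1+\alpha$, $\mu=1+\beta$ and
$$
A_k(\lambda)=\prod_{j=0}^{k-1}(\lambda-\zeta^j),\qquad B_k=\prod_{j=k+1}^n(\mu-\zeta^j).
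$$
Since $1+\alpha f_1(y)=(\lambda-y)/(1-y)$ and $\prod_{j=1}^{n-1}(1-\zeta^j)=n$, we have
$$
S(\lambda):=n\sum_{a,b\ge0}h_\zeta(\{1\}^a,2,\{1\}^b)\alpha^{a+1}\beta^{b+1}=\sum_{k=1}^{n-1}\frac{\zeta^k}{1-\zeta^k}A_k(\lambda)B_k.
$$
Let $V(\mu)=\lambda\sum_{k=1}^n\zeta^kA_{k-1}(\lambda)B_k$. The last term of this sum does not depend on $\mu$, and the others vanish at $\mu=1$. So the identity $A_k(\zeta\lambda)-A_k(\lambda)=-\lambda(1-\zeta^k)A_{k-1}(\lambda)$ gives
$$
S(\zeta\lambda)-S(\lambda)=V(1)-V(\mu).
$$
Summing $\zeta^kA_kB_k-\zeta^{k-1}A_{k-1}B_{k-1}=(\zeta\lambda-\mu)\zeta^{k-1}A_{k-1}B_k$ over $1\le k\le n$, we find
$$
V(\mu)=\zeta\lambda\,\frac{\lambda^n-\mu^n}{\zeta\lambda-\mu}=\sum_{k=1}^n(\zeta\lambda)^k\mu^{n-k}.
$$
The polynomial $S$ has degree less than $n$ and $S(1)=0$, so it is determined by $S(\zeta\lambda)-S(\lambda)$. Hence
$$
S(\lambda)=\sum_{k=1}^{n-1}\frac{\zeta^k}{1-\zeta^k}(\lambda^k-1)(\mu^{n-k}-1),
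$$
and the coefficient of $\alpha^{a+1}\beta^{b+1}$ gives \eqref{Q12}.

For \eqref{Q23}, put $P_k(\lambda)=2-\lambda^k-\lambda^{-k}$, $\alpha=P_1(\lambda)$ and $\beta=P_1(\mu)$. The classical expansion of the Chebyshev polynomials reads
\begin{equation}\label{cheb}
P_k(\lambda)=\sum_{a\ge0}(-1)^ac_a(k)\alpha^{a+1}.
\end{equation}
Let $\tau=\mu+\mu^{-1}$, and now define
$$
A_k(\lambda)=\prod_{j=0}^{k-1}(1-\lambda\zeta^j)(1-\lambda^{-1}\zeta^j),\qquad B_k=\prod_{j=k+1}^n(1-\tau\zeta^j+\zeta^{2j}).
$$
We have $1+\alpha f_2(y)=(1-\lambda y)(1-y/\lambda)/(1-y)^2$. From $A_n(\lambda)=P_n(\lambda)$ we thus get $h_\zeta(\{2\}^l)=(-1)^lc_l(n)/n^2$. Also $2f_3(y)+f_2(y)=f_2(y)(1+y)/(1-y)$, so
\begin{align*}
S(\lambda)&:=n^2\sum_{a,b\ge0}\bigl(2h_\zeta(\{2\}^a,3,\{2\}^b)+h_\zeta(\{2\}^{a+b+1})\bigr)\alpha^{a+1}\beta^{b+1}\\
&\phantom{:}=\sum_{k=1}^{n-1}\frac{\zeta^k+\zeta^{2k}}{1-\zeta^k}A_k(\lambda)B_k.
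\end{align*}
Put $\rho_\pm=\lambda\pm(\zeta\lambda)^{-1}$ and $D_k=\prod_{j=1}^k(1-\rho_+\zeta^j+\zeta^{2j-1})$. Then
$$
A_k(\zeta\lambda)-A_k(\lambda)=\rho_-(1-\zeta^k)D_{k-1}.
$$
As before, it follows that $S(\zeta\lambda)-S(\lambda)=V(\mu)-V(1)$, where now
$$
V(\mu)=\rho_-(X+Y),\qquad X=\sum_{k=1}^n\zeta^kD_{k-1}B_k,\qquad Y=\sum_{k=1}^n\zeta^{2k}D_{k-1}B_k.
$$
Let $\Delta=D_n-B_0=P_n(\lambda)-P_n(\mu)$. Summing the consecutive differences of $D_kB_k$ and of $\zeta^kD_kB_k$, we obtain
$$
(\tau-\rho_+)X-(1-\zeta^{-1})Y=\Delta,\qquad (1-\zeta^{-1})X+(\zeta^{-1}\tau-\rho_+)Y=\Delta.
$$
Therefore
$$
V(\mu)=\frac{\rho_-\Delta\,\bigl((1+\zeta)\tau-2\zeta\rho_+\bigr)}{(\tau-\lambda-\lambda^{-1})(\tau-\zeta\lambda-(\zeta\lambda)^{-1})}=\Theta(\lambda)+\Theta(\zeta\lambda)
$$
by partial fractions in $\tau$, where
$$
\Theta(\lambda)=\frac{(\lambda-\lambda^{-1})\Delta}{\tau-\lambda-\lambda^{-1}}=\lambda^n-\lambda^{-n}+\sum_{k=1}^{n-1}(\lambda^k-\lambda^{-k})(\mu^{n-k}+\mu^{k-n}).
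$$
(The last sum telescopes after multiplication by $\tau-\lambda-\lambda^{-1}$.) Thus
$$
S(\zeta\lambda)-S(\lambda)=-\sum_{k=1}^{n-1}\bigl((1+\zeta^k)\lambda^k-(1+\zeta^{-k})\lambda^{-k}\bigr)P_{n-k}(\mu).
$$
The Laurent polynomial $S$ involves only powers $\lambda^k$ with $|k|<n$, and $S(1)=0$. Hence
$$
S(\lambda)=-\sum_{k=1}^{n-1}\frac{1+\zeta^k}{1-\zeta^k}P_k(\lambda)P_{n-k}(\mu),
$$
and \eqref{Q23} follows from \eqref{cheb}.
\end{proof}

In particular, the summation over rotations in Theorem \ref{main} cannot be dropped.

\begin{corollary}
Let $(u,v)=(1,2)$ or $(2,3)$, and let $n=p>a+b+1$ be a prime. Then $h_\zeta(\{u\}^a,v,\{u\}^b)$ is rational if and only if $a=b$.
\end{corollary}

\begin{proof}
For $a=b$ use Theorem \ref{main}. Let $a\ne b$ and take $\zeta=\exp(2\pi\ii/p)$. Denote by $\rho(k)$ the integer-valued weight $\binom{k}{a+1}\binom{p-k}{b+1}$ in \eqref{Q12}, or the weight $c_a(k)c_b(p-k)$ in \eqref{Q23}. The imaginary part of our sum is a non-zero multiple of
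$$
\sum_{0<k<p/2}\bigl(\rho(k)-\rho(p-k)\bigr)\cot\frac{\pi k}{p}.
$$
For $k=\min(a,b)+1<p/2$, exactly one of $\rho(k)$ and $\rho(p-k)$ is non-zero. The numbers $\cot(\pi k/p)$, $0<k<p/2$, are linearly independent over $\mathbb Q$ \cite{Ch}, so the imaginary part does not vanish.
\end{proof}

\section{Cyclic sums $C_n^q(u,v;{\bf d})$ for other pairs}

The next theorem shows that Conjecture \ref{conj} singles out the only possible pairs of indices.

\begin{theorem}\label{converse}
Let $u\ne v$ be positive integers with $(u,v)\ne(1,2),(2,3)$, let $t\ge1$ and let $\varepsilon>0$. For every sufficiently large odd $n$ there is an integer $a$ with $0\le a<\varepsilon n$ such that
$$
C_n^q(u,v;a,\{0\}^t)=\sum_{i=0}^tH_{n-1}^q(\{v\}^i,\{u\}^a,\{v\}^{t-i})
$$
is not congruent modulo $\Phi_n(q)$ to any rational multiple of $(1-q)^{ua+vt}$.
\end{theorem}

For $\varepsilon=1/(2u)$ and large $n$, the weight satisfies $n>r+1$, so these counterexamples lie in the range of the conjecture. The theorem does not say which individual strings ${\bf d}$ give rational values for such a pair, and we leave that question open.

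Write $f=f_u$, $g=f_v$ and $\phi=1/f$. For $i\ge1$, define rational functions $A_{i,M}(q)$ by the formal expansion
\begin{equation}\label{A}
\sum_{M\ge0}A_{i,M}(q)z^M=\sum_{0<k_1<\cdots<k_i}g(q^{k_1})\cdots g(q^{k_i})\prod_{j=1}^{k_i}\frac{z\phi(q^j)}{1+z\phi(q^j)},
\end{equation}
and let this series be $1$ for $i=0$. Put
$$
R_N(q)=\sum_{i=0}^t\sum_{M=0}^NA_{i,M}(q)A_{t-i,N-M}(1/q).
$$
Theorem \ref{converse} is immediate from the following two lemmas.

\begin{lemma}\label{transfer}
Let $\Sigma_a(\zeta)=\sum_{i=0}^th_\zeta(\{v\}^i,\{u\}^a,\{v\}^{t-i})$. Suppose that for infinitely many odd $n$, all the numbers $\Sigma_a(\zeta)$ with $0\le a<\varepsilon n$ are rational. Then every $R_N$ is constant.
\end{lemma}

We postpone its proof to Section \ref{last}.

\begin{lemma}
If $u\ne v$, $(u,v)\ne(1,2),(2,3)$ and $t\ge1$, then some $R_N$ is not constant.
\end{lemma}

\begin{proof}
Let $\delta=v-u$, and let $\ord$ denote the order at $q=0$. We have $g(y)\phi(y)=(y/(1-y))^\delta$ and $A_{i,M}=0$ for $M<i$, so
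$$
R_t(q)=\sum_{i=0}^t\ \prod_{j=1}^i\left(\frac{q^j}{1-q^j}\right)^{\delta}\ \prod_{j=1}^{t-i}(q^j-1)^{-\delta}.
$$
The $i$th term has order $\delta i(i+1)/2$. If $\delta<0$, then $R_t$ has a pole at $0$. If $\delta\ge2$, then $R_t(q)=(-1)^{\delta t}(1+\delta q+O(q^2))$. In both cases $R_t$ is not constant.

There remains the case $v=u+1$, $u\ge3$. For $j\ge1$,
$$
\ord\phi(q^j)=-(u-1)j,\quad \ord g(q^j)=uj,\quad \ord\phi(q^{-j})=-j,\quad \ord g(q^{-j})=j.
$$
For $i\ge1$, the function $A_{i,M}(q)$ is the sum of the terms
$$
(-1)^{M-k}g(q^{k_1})\cdots g(q^{k_i})\,\phi(q)^{m_1}\phi(q^2)^{m_2}\cdots\phi(q^k)^{m_k}
$$
over $0<k_1<\dots<k_i=k$ and positive integers $m_j$ with sum $M$. For fixed $k$, the least order is attained only when $k_j=j$ for $j<i$ and $m_j=1$ for $j<k$. It equals $u\binom i2+\psi(k)$, where
$$
\psi(k)=uk-(u-1)\left(Mk-\binom k2\right).
$$
The difference $\psi(k)-\psi(k-1)=u-(u-1)(M-k+1)$ equals $1$ for $k=M$ and is negative for $k<M$, because $u\ge3$. So on $0\le k\le M$, the function $\psi$ has its only minimum at $k=M-1$, with value
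$$
\omega(M)=uM-1-(u-1)\binom{M+1}2.
$$
It follows that
$$
\ord A_{t,N}(q)=\omega(N)+u\binom t2\quad(N>t),\qquad \ord A_{i,M}(q)\ge\omega(M)\quad(i,M\ge0).
$$
Since $\sum jm_j\le\binom{M+1}2$, we also have $\ord A_{i,M}(1/q)\ge-\binom{M+1}2$.

The only non-zero term of $R_N$ with $M=N$ is $A_{t,N}(q)$. For $N\ge2u$, a term with $M<N$ has order at least
\begin{align*}
\omega(M)-\binom{N-M+1}2&=\omega(N)+(N-M)\left(\frac{(u-2)(N+1)+uM}{2}-u\right)\\
&\ge\omega(N)+\frac{N+1}2-u.
\end{align*}
Hence, for large $N$, we get $\ord R_N=\omega(N)+u\binom t2<0$.
\end{proof}

\section{Proof of Lemma \ref{transfer}}\label{last}

Let $n$ tend to infinity through the given odd integers. Put $\eta=\exp(2\pi\ii/n)$ and let $\zeta$ be $\eta$ or $\eta^2$. Fix a positive integer $K$ and put
$$
\lambda=\kappa\,\ii^{1-u}n^{1/2-u},\qquad z=1/\lambda,\qquad \kappa\in\{1,2,\dots,K+1\}.
$$
Constants may depend on $u,v,t,\varepsilon,K$, but not on $n$. With $k_0=0$ and $k_{t+1}=n$, consider
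\begin{equation}\label{G}
G_\zeta=\sum_{a\ge0}\Sigma_a(\zeta)\lambda^a=\sum_{i=0}^t\ \sum_{0<k_1<\cdots<k_t<n}g(\zeta^{k_1})\cdots g(\zeta^{k_t})\prod_{k_i<j<k_{i+1}}\bigl(1+\lambda f(\zeta^j)\bigr).
\end{equation}

\smallskip
\noindent{\it Step 1: $G_\eta$ and $G_{\eta^2}$ are exponentially close.}
For $0<|j|<n/2$ we have $|1-\eta^j|\ge4|j|/n$. Hence
\begin{equation}\label{size}
|g(\eta^j)|\le n^v,\qquad \lambda f(\eta^j)=O(\sqrt n\,|j|^{-u}).
\end{equation}
Put $L=t(v+1)$. Then, for some constant $c$,
$$
|\Sigma_a(\zeta)\lambda^a|\le(t+1)n^{L}\,\frac{(c\sqrt n\log n)^a}{a!},
$$
which is at most $(t+1)n^L2^{-a}$ when $a\ge\varepsilon n$ and $n$ is large. For $a<\varepsilon n$, the numbers $\Sigma_a(\eta)$ and $\Sigma_a(\eta^2)$ are rational and Galois conjugate, so they are equal. Therefore
\begin{equation}\label{close}
G_\eta-G_{\eta^2}=O(n^L2^{-\varepsilon n}).
\end{equation}

\smallskip
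\noindent{\it Step 2: a lower bound.}
We claim that there is $c'>0$ such that, for large $n$ and every set $J$ of integers with $0<|j|<n/2$,
\begin{equation}\label{lower}
\prod_{j\in J}|1+\lambda f(\eta^j)|\ge c'.
\end{equation}
If $u=1$, then $\lambda>0$ and $f(\eta^j)$ has real part $1/2$, so each factor is at least $1$. Let $u\ge2$ and $\theta_j=\pi j(u-2)/n$. From
$$
f(\eta^j)=\frac{\ii^u\exp(\ii\theta_j)}{(2\sin(\pi j/n))^{u}}
$$
we see that $\lambda f(\eta^j)$ is a real multiple of $\ii\exp(\ii\theta_j)$. Thus $|1+\lambda f(\eta^j)|\ge|\cos\theta_j|$, which is $1-O(n^{-2/3})$ for each of the at most $2n^{2/3}$ indices with $|j|\le n^{2/3}$. By \eqref{size}, the sum of $|\lambda f(\eta^j)|$ over the remaining indices is $O(n^{-1/6})$. This proves \eqref{lower}.

\smallskip
\noindent{\it Step 3: an asymptotic expansion.}
The product $P=\prod_{j=1}^{n-1}(1+\lambda f(\zeta^j))$ is the same for both choices of $\zeta$, and $|P|\ge c'$. Dividing \eqref{G} by $P$ replaces the product over $k_i<j<k_{i+1}$ by
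$$
\prod_{j=1}^{k_i}\frac{z\phi(\zeta^j)}{1+z\phi(\zeta^j)}\ \prod_{j=1}^{n-k_{i+1}}\frac{z\phi(\zeta^{-j})}{1+z\phi(\zeta^{-j})}.
$$
For $0<|j|\le K$ we have $z\phi(\zeta^j)=O(n^{-1/2})$. If $k_i+(n-k_{i+1})>K$, then at least $K$ of the factors are of this size, and the product of the others is bounded by \eqref{lower}. There are $O(n^t)$ such terms, so together they contribute $O(n^{L-K/2})$.

The remaining terms are bounded in number. Substitute $k_j\mapsto n-k_j$ for $j>i$. They then become exactly those terms, in the product of the series \eqref{A} for $(i,\zeta)$ and for $(t-i,\zeta^{-1})$, whose two largest summation indices add up to at most $K$. The other terms of that formal product are divisible by $z^{K+1}$. Expanding the fractions up to $z^K$, with an error $O(n^{vt-K/2})$, we obtain
$$
\frac{G_\zeta}{P}=\sum_{N=0}^KR_N(\zeta)z^N+O(n^{L-K/2}).
$$

\smallskip
\noindent{\it Step 4: conclusion.}
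By \eqref{close} and Step 3,
$$
\sum_{N=0}^K\bigl(R_N(\eta)-R_N(\eta^2)\bigr)z^N=O(n^{L-K/2})
$$
for each of the $K+1$ values of $\kappa$. The Vandermonde matrix $(\kappa^{-N})$ is invertible and does not depend on $n$, so every summand satisfies the same bound. As $|z|\ge1$ for large $n$, we get
$$
R_N(\eta)-R_N(\eta^2)=O(n^{L-K/2})\qquad(0\le N\le K).
$$
Here $K$ is arbitrary, whereas a non-zero rational function vanishes only to finite order at $q=1$. Hence $R_N(q)=R_N(q^2)$ identically. Comparing the degrees of the two sides shows that $R_N$ is constant. \qed

\begin{thebibliography}{99}

\bibitem{An} G.~E. Andrews, $q$-analogs of the binomial coefficient congruences of Babbage, Wolstenholme and Glaisher, {\it Discrete Math.} 204 (1999), 15--25.

\bibitem{BTT18} H. Bachmann, Y. Takeyama, K. Tasaka, Cyclotomic analogues of finite multiple zeta values, {\it Compos. Math.} 154 (2018), 2701--2721.

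\bibitem{BTT20} H. Bachmann, Y. Takeyama, K. Tasaka, Special values of finite multiple harmonic $q$-series at roots of unity, arXiv:1807.00411.

\bibitem{Bo} O. Bouillot, The algebra of multitangent functions, {\it J. Algebra} 410 (2014), 148--238.

\bibitem{Ch} S. Chowla, The nonexistence of nontrivial linear relations between the roots of a certain irreducible equation, {\it J. Number Theory} 2 (1970), 120--123.

\bibitem{Di} K. Dilcher, Determinant expressions for $q$-harmonic congruences and degenerate Bernoulli numbers, {\it Electron. J. Combin.} 15 (2008), R63.

\bibitem{DV} L. Di Vizio, Arithmetic theory of $q$-difference equations, {\it Invent. Math.} 150 (2002), 517--578.

\bibitem{DK} Z. Dong, T. Komatsu, Finite $q$-multiple harmonic sums at roots of unity: symmetrized identities for $1$-$2$ index multisets, arXiv:2601.21395.

\bibitem{HPT14} Kh. Hessami Pilehrood, T. Hessami Pilehrood, R. Tauraso, New properties of multiple harmonic sums modulo $p$ and $p$-analogues of Leshchiner's series, {\it Trans. Amer. Math. Soc.} 366 (2014), 3131--3159.

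\bibitem{HPT17} Kh. Hessami Pilehrood, T. Hessami Pilehrood, R. Tauraso, Some $q$-congruences for homogeneous and quasi-homogeneous multiple $q$-harmonic sums, arXiv:1406.4022.

\bibitem{HPT22} Kh. Hessami Pilehrood, T. Hessami Pilehrood, R. Tauraso, On 3-2-1 values of finite multiple harmonic $q$-series at roots of unity, {\it J. Math. Soc. Japan} 74 (2022), 753--758.

\bibitem{LW} Z. Li, Z. Wang, A note on the sum of finite multiple harmonic $q$-series on $r$-$(r+1)$ indices, arXiv:2109.04333.

\bibitem{Ma} T. Maesaka, An analogue of Hirose's relation for finite multiple harmonic $q$-series at roots of unity, arXiv:2608.09806.

\bibitem{SP} L.-L. Shi, H. Pan, A $q$-analogue of Wolstenholme's harmonic series congruence, {\it Amer. Math. Monthly} 114 (2007), 529--531.

\bibitem{TW} T. Tanaka, N. Wakabayashi, An algebraic proof of the cyclic sum formula for multiple zeta values, {\it J. Algebra} 323 (2010), 766--778.

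\bibitem{WZ} H.~S. Wilf, D. Zeilberger, Rational functions certify combinatorial identities, {\it J. Amer. Math. Soc.} 3 (1990), 147--158.

\bibitem{Zh} J. Zhao, On $q$-analog of Wolstenholme type congruences for multiple harmonic sums, {\it Integers} 13 (2013), A23.

\end{thebibliography}

\end{document}
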